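\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{examp}[lem]{Example}
\newtheorem{rmk}[lem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Whittaker expansion for small representations]{A direct proof of the Whittaker expansion for small automorphic representations of $\SL_n(\A)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ahl\'en, Gustafsson, Kleinschmidt, Liu and Persson expanded the forms in a minimal or next-to-minimal automorphic representation of $\SL_n(\A)$ in degenerate Whittaker coefficients. We give a short proof of their formula that uses only Fourier series on compact abelian groups. The vanishing of the other Whittaker coefficients, which they deduce from a general comparison theorem for Whittaker pairs, is reduced to computing one scalar product and one triangular determinant. We also recover their formulas for maximal parabolic subgroups.
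\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

Let $F$ be a number field with adele ring $\A$, and let $N$ be the group of upper unitriangular $n\times n$ matrices. Piatetski-Shapiro and Shalika \cite{PS79,S74} wrote a cusp form on $\GL_n(\A)$ as a sum of translates of its generic Whittaker coefficient, by expanding along one row of $N$ after another. The same procedure applies to non-cuspidal forms, where it also produces degenerate Whittaker coefficients \cite{Y93,JL13}.

For a small representation most of these coefficients should vanish. This was studied for minimal representations in \cite{GRS97,MS12}, and for minimal and next-to-minimal representations of $\SL_3$ and $\SL_4$ in \cite{GKP16}. One motivation is that such forms occur in string scattering amplitudes \cite{FGKP18}. For $\SL_n$ with $n\geq5$, the explicit expansion is the main theorem of Ahl\'en, Gustafsson, Kleinschmidt, Liu and Persson \cite{AGKLP}.

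The difficulty is that smallness is defined through the Fourier coefficients attached to $\mathfrak{sl}_2$-triples, while the expansion involves coefficients along the rows of $N$. In \cite{AGKLP} the passage from the first family to the second is made by a theorem of Gomez, Gourevitch and Sahi \cite[Theorem~C]{GGS17}. That theorem is proved by deforming a Whittaker pair and exchanging roots at each critical value of the deformation. The later extension of the expansion to simply-laced groups \cite{GGKPSb} rests on a reduction algorithm \cite{GGKPSa} built on the same deformation. For $\GL_n$ the two families are also compared in \cite{JL13,C16}. Our purpose is to prove the expansion without any comparison theorem and without exchanging roots.

\subsection{Summary of results}

Let $n\geq5$ and fix a non-trivial character $\psi$ of $F\bs\A$. For a unipotent $F$-subgroup $H\subset\SL_n$, give $[H]=H(F)\bs H(\A)$ volume one. For an automorphic form $\varphi$ and a character $\chi$ of $[H]$, put
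\[
\CF_H(\chi;g)=\int_{[H]}\varphi(hg)\chi(h)^{-1}\,dh .
\]
We use the same symbol for a character and its restrictions. For $S\subset\{1,\dots,n-1\}$ define
\[
\psi_S(x)=\psi\Big(\sum_{i\in S}x_{i,i+1}\Big),\qquad W_S(g)=\CF_N(\psi_S;g).
\]
We omit braces in subscripts, writing for example $\psi_i$ and $W_{j,i}$.

Let $T_S$ be the stabilizer of $\psi_S$ in the diagonal torus of $\SL_n(F)$. We fix sets of coset representatives $\Gamma_i(\psi_S)$ as follows.
\begin{itemize}
\item For $i\leq n-2$, the set represents $\mathrm{Stab}(e_1)\bs\SL_{n-i}(F)$, where $e_1={}^t(1,0,\dots,0)$. It is embedded by $\gamma\mapsto\diag(I_i,\gamma)$ and does not depend on $S$.
\item For $i=n-1$, the set represents $(T_S\cap T_{n-1})\bs T_S$.
\end{itemize}
Write $\Gamma_i=\Gamma_i(\psi_\emptyset)$. The following is the main theorem of \cite{AGKLP}.

\begin{mainthm}\label{thm:A}
Let $\pi$ be an irreducible automorphic representation of $\SL_n(\A)$ and let $\varphi\in\pi$.
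\begin{enumerate}
\item[(i)] If $\pi$ is minimal, then
\[
\varphi(g)=W_\emptyset(g)+\sum_{j=1}^{n-1}\sum_{\gamma_j\in\Gamma_j}W_j(\gamma_jg).
\]
\item[(ii)] If $\pi$ is next-to-minimal, then
\[
\varphi(g)=W_\emptyset(g)+\sum_{j=1}^{n-1}\sum_{\gamma_j\in\Gamma_j}W_j(\gamma_jg)
+\sum_{j=1}^{n-3}\sum_{i=j+2}^{n-1}\sum_{\substack{\gamma_j\in\Gamma_j\\ \gamma_i\in\Gamma_i(\psi_j)}}W_{j,i}(\gamma_i\gamma_jg).
\]
\end{enumerate}
\end{mainthm}

The representatives are arbitrary. In (ii) the terms with a given $j$ and $\gamma_j$ are added first, which is also the order in which they arise in \cite{AGKLP}. Appendix~\ref{app} adds a point not treated there: for an explicit choice of representatives, (ii) converges absolutely, so that the order is immaterial.

The idea of the proof is as follows. Suppose that a character $\chi$ of $N$ is not allowed to occur in the expansion. We choose an abelian or Heisenberg group $H$, not necessarily contained in $N$, for which \emph{every} extension of $\chi|_{H\cap N}$ to $H$ is attached to a forbidden nilpotent orbit. A single Fourier series then shows that the integral over $H\cap N$ already vanishes. This is Lemma~\ref{lem:vanish}, and it replaces \cite[Theorem~C]{GGS17}. With it, the expansion along rows becomes one recursion, valid for both types of representation. The whole proof is contained in sections~\ref{sec:fourier} and~\ref{sec:A}.

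The expansion along rows is the classical one, and our use of the torus in the last row follows \cite{AGKLP}. Expanding along extra root subgroups and identifying the orbit of each term is also a familiar device; see \cite{GRS97,G06,JL13,GKP16}. Liu and Prasad \cite{LP26} match characters on the intersection of two unipotent groups to prove local non-vanishing results. What we add is the observation that, for suitably placed $H$, one such step gives all the vanishing that is needed.

The same lemma yields the second theorem of \cite{AGKLP}. Let $L_mU_m$ be the standard parabolic subgroup of type $(m,n-m)$. A character of $[U_m]$ is given by a matrix over $F$, whose rank we call the rank of the character. The standard characters of rank one and two are $\chi_1=\psi_m$ and, for $2\leq m\leq n-2$,
\[
\chi_2(x)=\psi(x_{m,m+1}+x_{m-1,m+2}).
\]
For $j\geq2$, let $\Lambda_j(\psi_S)$ represent $\mathrm{Stab}({}^te_j)\bs\SL_j(F)$, where ${}^te_j=(0,\dots,0,1)$, embedded by $\gamma\mapsto\diag(\gamma,I_{n-j})$. Let $\Lambda_1(\psi_S)$ represent $(T_S\cap T_1)\bs T_S$. Finally, let $\omega\in\SL_n(F)$ send $e_{m-1},e_{m+2},e_m,e_{m+1}$ to $e_1,e_2,e_3,e_4$, and the other basis vectors, in order, to $\pm e_5,e_6,\dots,e_n$. Put $C=U_m\cap\omega^{-1}\,{}^tN\omega$.

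\begin{mainthm}\label{thm:B}
Let $\varphi\in\pi$, where $\pi$ is minimal $(r=1)$ or next-to-minimal $(r=2)$, and let $\chi$ be a character of $[U_m]$ of rank $k\geq1$. If $k>r$, then $\CF_{U_m}(\chi;g)=0$. Otherwise $\CF_{U_m}(\chi;g)=\CF_{U_m}(\chi_k;lg)$ for some $l\in L_m(F)$, and the following hold.
\begin{enumerate}
\item[(i)] If $r=1$, then $\CF_{U_m}(\chi_1;g)=W_m(g)$.
\item[(ii)] If $r=2$, then
\[
\CF_{U_m}(\chi_1;g)=W_m(g)+\sum_{j=1}^{m-2}\sum_{\gamma\in\Lambda_j(\psi_m)}W_{j,m}(\gamma g)
+\sum_{i=m+2}^{n-1}\sum_{\gamma\in\Gamma_i(\psi_m)}W_{m,i}(\gamma g).
\]
\item[(iii)] If $r=2$, then $\CF_{U_m}(\chi_2;g)=\int_{C(\A)}W_{1,3}(\omega cg)\,dc$.
\end{enumerate}
\end{mainthm}

\section{Nilpotent orbits and Fourier coefficients}\label{sec:fourier}

We begin with three standard properties of Fourier coefficients.

\begin{lem}\label{lem:basic}
Let $K\subset H$ be unipotent $F$-subgroups of $\SL_n$, and let $\chi$ be a character of $[H]$.
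\begin{enumerate}
\item[(a)] If $K$ contains the commutator subgroup of $H$, then
\[
\CF_K(\chi;g)=\sum_{\chi'}\CF_H(\chi';g),
\]
where $\chi'$ runs over the characters of $[H]$ that agree with $\chi$ on $K(\A)$. The series converges absolutely and locally uniformly.
\item[(b)] If $\CF_K(\chi;hg)=\chi(h)\CF_K(\chi;g)$ for all $h\in H(\A)$ and all $g$, then $\CF_H(\chi;\cdot)=\CF_K(\chi;\cdot)$. In particular, $\CF_H(\chi;\cdot)$ vanishes if $\CF_K(\chi;\cdot)$ does.
\item[(c)] For $\gamma\in\SL_n(F)$ put $\chi^\gamma(x)=\chi(\gamma x\gamma^{-1})$. Then $\CF_{\gamma^{-1}H\gamma}(\chi^\gamma;g)=\CF_H(\chi;\gamma g)$.
\end{enumerate}
\end{lem}

\begin{proof}
If $K$ is normal in $H$, integration in stages gives
\begin{equation}\label{eq:stages}
\CF_H(\chi;g)=\int_{[K\bs H]}\CF_K(\chi;hg)\chi(h)^{-1}\,dh .
\end{equation}
In (a), the integrand is a smooth function on $[K\bs H]\cong(F\bs\A)^d$. By \eqref{eq:stages} its Fourier coefficients are the $\CF_H(\chi';g)$, and we evaluate its Fourier series at $h=1$. For (b), apply \eqref{eq:stages} along the chain of successive normalizers of $K$ in $H$, which reaches $H$ because $H$ is unipotent. At each step the integrand is constant. Part (c) is a change of variables.
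\end{proof}

Next we recall the definition of smallness. A pair $(s,u)$ in $\mathfrak g=\mathfrak{sl}_n(F)$ is \emph{neutral} if there is a $v\in\mathfrak g$ with
\[
[s,u]=-2u,\qquad [s,v]=2v,\qquad [v,u]=s.
\]
Let $N_s$ be the unipotent group whose Lie algebra is the sum of the eigenspaces of $\operatorname{ad}(s)$ with eigenvalue at least $2$. It has the character $\chi_u(x)=\psi(\tr(u\log x))$. The wave-front set of $\pi$ consists of the orbits of those $u$ for which $\CF_{N_s}(\chi_u;\cdot)\neq0$ for some $\varphi\in\pi$. The representation is \emph{minimal} or \emph{next-to-minimal} if this set is the closure of the orbit $[2^r1^{n-2r}]$ with $r=1$ or $r=2$, respectively.

That closure consists of the matrices of square zero and rank at most $r$. So in both cases $2r<n$, and
\begin{equation}\label{eq:small}
\CF_{N_s}(\chi_u;\cdot)=0\quad\text{for every neutral pair $(s,u)$ with $u^2\neq0$ or $\rank u>r$.}
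\end{equation}
We assume \eqref{eq:small} from now on. We need it only for the orbits $[3\,1^{n-3}]$ and $[2^{r+1}1^{n-2r-2}]$, where it takes the following form. Here $E_{pq}$ denotes a matrix unit.

\begin{lem}\label{lem:two}
\leavevmode
\begin{enumerate}
\item[(a)] Let $p\neq q$, and let $H$ be the Heisenberg group whose off-diagonal entries lie in row $p$ and column $q$. The characters of $[H]$ are
\[
\chi(x)=\psi\Big(\sum_{l\neq p,q}(\lambda_lx_{pl}+\mu_lx_{lq})\Big),\qquad \lambda_l,\mu_l\in F.
\]
If $\sum_l\lambda_l\mu_l\neq0$, then $\CF_H(\chi;\cdot)=0$.
\item[(b)] Let $p_1,\dots,p_{r+1},q_1,\dots,q_{r+1}$ be distinct, and let $H$ be the abelian group whose off-diagonal entries lie in the positions $(p_a,q_b)$. The characters of $[H]$ are
\[
\chi(x)=\psi\Big(\sum_{a,b}y_{ab}\,x_{p_aq_b}\Big),\qquad y_{ab}\in F.
\]
If $\det y\neq0$, then $\CF_H(\chi;\cdot)=0$.
\end{enumerate}
\end{lem}

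\begin{proof}
In (a), put $c=\sum_l\lambda_l\mu_l$ and
\[
s=2E_{pp}-2E_{qq},\qquad u=\sum_l(\lambda_lE_{lp}+\mu_lE_{ql}),\qquad v=\frac2c\sum_l(\mu_lE_{pl}+\lambda_lE_{lq}).
\]
In (b), put
\[
s=\sum_a(E_{p_ap_a}-E_{q_aq_a}),\qquad u=\sum_{a,b}y_{ab}E_{q_bp_a},\qquad v=\sum_{a,b}(y^{-1})_{ba}E_{p_aq_b}.
\]
In each case, multiplying out shows that $(s,u)$ is neutral, with $N_s=H$ and $\chi_u=\chi$. In (a) we have $u^2=cE_{qp}\neq0$, and in (b) we have $\rank u=r+1$. So \eqref{eq:small} applies.
\end{proof}

\section{Proof of theorem~\ref{thm:A}}\label{sec:A}

Call $S\subset\{1,\dots,n-1\}$ \emph{admissible} if it has at most $r$ elements, no two of them consecutive. Recall that the off-diagonal entries of $U_i$ lie in the positions $(p,q)$ with $p\leq i<q$.

\begin{lem}\label{lem:vanish}
Let $\chi(x)=\psi(\sum_ic_ix_{i,i+1})$ with $c_i\in F$, and suppose that the support $S=\{i:c_i\neq0\}$ is not admissible. Then $\CF_V(\chi;\cdot)=0$ for every $F$-subgroup $V\subset N$ that contains $U_i$ for all $i\in S$.
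\end{lem}

\begin{proof}
We choose a group $H$ from Lemma~\ref{lem:two} and put $K=H\cap N$. The formula for $\chi$ defines a character of $[H]$ as well. Let $\chi'$ be any character of $[H]$ that agrees with $\chi$ on $K(\A)$.

Suppose first that $i,i+1\in S$. Take the Heisenberg group with $(p,q)=(i,i+2)$. Then $K$ has its entries in the positions $(i,l)$ with $l>i$ and $(l,i+2)$ with $l<i+2$. So $K$ lies in $U_iU_{i+1}\subset V$ and contains the commutator subgroup of $H$. The coefficients of $\chi'$ satisfy
\[
\lambda_{i+1}=c_i,\qquad \mu_{i+1}=c_{i+1},\qquad \lambda_l=0\ \ (l>i+2),\qquad \mu_l=0\ \ (l<i).
\]
Hence $\sum_l\lambda_l\mu_l=c_ic_{i+1}\neq0$.

Otherwise $S$ contains $i_1<\dots<i_{r+1}$, no two of them consecutive. Take the abelian group with $p_a=i_a$ and $q_a=i_a+1$. Then $K$ has its entries in the positions $(p_a,q_b)$ with $a\leq b$, so $K\subset U_{i_1}\cdots U_{i_{r+1}}\subset V$. The coefficients of $\chi'$ satisfy
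\[
y_{aa}=c_{i_a},\qquad y_{ab}=0\ \ (a<b).
\]
Hence $\det y=c_{i_1}\cdots c_{i_{r+1}}\neq0$.

In both cases $\CF_H(\chi';\cdot)=0$ for every $\chi'$, by Lemma~\ref{lem:two}. Lemma~\ref{lem:basic}(a) gives $\CF_K(\chi;\cdot)=0$, and Lemma~\ref{lem:basic}(b) then gives $\CF_V(\chi;\cdot)=0$.
\end{proof}

\begin{examp}
For $n=5$ and $r=1$, the groups $H$ for $\psi_{2,3}$ and $\psi_{1,3}$ are
\[
\begin{psmallmatrix}
1& & &*& \\ \circ&1&*&*&*\\ & &1&*& \\ & & &1& \\ & & &\circ&1
\end{psmallmatrix}
\qquad\text{and}\qquad
\begin{psmallmatrix}
1&*& &*& \\ &1& & & \\ &\circ&1&*& \\ & & &1& \\ & & & &1
\end{psmallmatrix}.
\]
The entries $*$ form $K$, and we expand along the entries $\circ$. The resulting characters are $\psi(x_{23}+x_{34}+\lambda x_{21}+\mu x_{54})$ and $\psi(x_{12}+x_{34}+yx_{32})$. They belong to the orbits $[3\,1^2]$ and $[2^21]$ for all values of $\lambda,\mu,y$.
\end{examp}

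Let $V_i=U_1\cdots U_i$ be the group formed by the first $i$ rows of $N$, so that $V_0=\{1\}$ and $V_{n-1}=N$. With $\max\emptyset=0$, put
\[
\Phi_S(g)=\CF_{V_{\max S}}(\psi_S;g).
\]
In particular $\Phi_\emptyset=\varphi$.

\begin{lem}\label{lem:row}
Let $S$ be admissible and let $\max S<i\leq n-1$. Then
\[
\CF_{V_{i-1}}(\psi_S;g)-\CF_{V_i}(\psi_S;g)=
\begin{cases}
\sum_{\gamma\in\Gamma_i(\psi_S)}\Phi_{S\cup\{i\}}(\gamma g)&\text{if $S\cup\{i\}$ is admissible,}\\
0&\text{otherwise.}
\end{cases}
\]
\end{lem}

\begin{proof}
The map $x\mapsto x_{(i)}=(x_{i,i+1},\dots,x_{i,n})$ is a homomorphism from $V_i$ onto a vector group, with kernel $V_{i-1}$. By Lemma~\ref{lem:basic}(a), the left-hand side is the sum of $\CF_{V_i}(\theta_Y;g)$ over the non-zero column vectors $Y\in F^{n-i}$, where
\[
\theta_Y(x)=\psi_S(x)\,\psi(x_{(i)}Y).
\]

Let $i\leq n-2$. An element $\gamma\in\SL_{n-i}(F)$ normalizes $V_i$, fixes $\psi_S$, and satisfies $\psi_{S\cup\{i\}}^\gamma=\theta_Y$ with $Y=\gamma^{-1}e_1$. As $\gamma$ runs over $\Gamma_i$, each non-zero $Y$ occurs once. By Lemma~\ref{lem:basic}(c) the sum equals $\sum_\gamma\Phi_{S\cup\{i\}}(\gamma g)$. If $S\cup\{i\}$ is not admissible, every term vanishes by Lemma~\ref{lem:vanish}.

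Let $i=n-1$. Now $\theta_Y$ is a character of $N$ with support $S\cup\{n-1\}$. If this set is not admissible, every term again vanishes by Lemma~\ref{lem:vanish}. Suppose that it is admissible. For $t\in T_S$ we have $\psi_{S\cup\{n-1\}}^t=\theta_Y$ with $Y=t_{n-1}/t_n$, so it remains to see that every $Y\in F^\times$ arises in this way. Since $2r<n$, some index $l$ differs from $j$ and $j+1$ for all $j\in S\cup\{n-1\}$. Take $t_l=Y$, $t_n=Y^{-1}$, and all other entries equal to $1$.
\end{proof}

\begin{proof}[\bf Proof of theorem~\ref{thm:A}]
Sum Lemma~\ref{lem:row} over $i$. The left-hand side telescopes, and for admissible $S$ we obtain
\begin{equation}\label{eq:rec}
\Phi_S(g)=W_S(g)+\sum_{\substack{i>\max S\\ S\cup\{i\}\text{ admissible}}}\ \sum_{\gamma\in\Gamma_i(\psi_S)}\Phi_{S\cup\{i\}}(\gamma g).
\end{equation}
In particular $\Phi_S=W_S$ when $|S|=r$. For $S=\emptyset$ the formula reads
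\[
\varphi(g)=W_\emptyset(g)+\sum_{j=1}^{n-1}\sum_{\gamma_j\in\Gamma_j}\Phi_j(\gamma_jg).
\]
If $r=1$, then $\Phi_j=W_j$, which proves (i). If $r=2$, then \eqref{eq:rec} gives
\[
\Phi_j(g)=W_j(g)+\sum_{i=j+2}^{n-1}\sum_{\gamma_i\in\Gamma_i(\psi_j)}W_{j,i}(\gamma_ig),
\]
and substituting this proves (ii).
\end{proof}

\begin{rmk}
We have used only that $\varphi$ is a smooth function on $\SL_n(F)\bs\SL_n(\A)$ satisfying \eqref{eq:small} with $2r<n$. Iterating \eqref{eq:rec} therefore gives an expansion in the $W_S$, with $S$ admissible, for each of the orbits $[2^r1^{n-2r}]$ with $2r<n$.
\end{rmk}

\section{Proof of theorem~\ref{thm:B}}\label{sec:B}

If $k>r$, the matrix of $\chi$ has an invertible submatrix of size $r+1$. The corresponding subgroup of $U_m$ is as in Lemma~\ref{lem:two}(b), so $\CF_{U_m}(\chi;\cdot)=0$ by Lemma~\ref{lem:basic}(b).

If $k\leq r$, Gaussian elimination gives $\chi=\chi_k^l$ with $l\in\GL_m(F)\times\GL_{n-m}(F)$. The character $\chi_k$ involves at most four indices, so rescaling a fifth row of $l$ makes $\det l=1$ without changing $\chi_k^l$. Now apply Lemma~\ref{lem:basic}(c).

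\subsection*{Rank one}
We repeat the proof of Lemma~\ref{lem:row} with columns in place of rows. Put $Z_j=U_j\cdots U_m$, so that $Z_m=U_m$ and $Z_1=V_m$. For $1\leq j<m$, the map $x\mapsto x'={}^t(x_{1,j+1},\dots,x_{j,j+1})$ is a homomorphism on $Z_j$ with kernel $Z_{j+1}$.

Let $S\subset\{j+1,\dots,m\}$ be admissible. The extensions of $\psi_S$ from $Z_{j+1}$ to $Z_j$ are the characters $\psi_S(x)\psi(Xx')$, with $X\in F^j$ a row vector. For $j\geq2$, those with $X\neq0$ are the $\psi_{S\cup\{j\}}^\gamma$ with $\gamma\in\Lambda_j(\psi_S)$, where $X={}^te_j\gamma$. For $j=1$ they have support $S\cup\{1\}$. If this set is admissible they form one $T_S$-orbit, as one sees by taking $t_1=X$ and $t_l=X^{-1}$ at an unused index $l$. Lemmas~\ref{lem:basic} and~\ref{lem:vanish} now give
\[
\CF_{Z_{j+1}}(\psi_S;g)-\CF_{Z_j}(\psi_S;g)=
\begin{cases}
\sum_{\gamma\in\Lambda_j(\psi_S)}\CF_{Z_j}(\psi_{S\cup\{j\}};\gamma g)&\text{if $S\cup\{j\}$ is admissible,}\\
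0&\text{otherwise.}
\end{cases}
\]
If $|S|=r$, all these differences vanish. For $r=1$ this gives $\CF_{U_m}(\psi_m;\cdot)=\Phi_m=W_m$, which is (i). For $r=2$ and $j\leq m-2$ it gives $\CF_{Z_j}(\psi_{j,m};\cdot)=\Phi_{j,m}=W_{j,m}$. Taking $S=\{m\}$ and summing over $j$, we then find
\[
\CF_{U_m}(\psi_m;g)=\Phi_m(g)+\sum_{j=1}^{m-2}\sum_{\gamma\in\Lambda_j(\psi_m)}W_{j,m}(\gamma g).
\]
Together with \eqref{eq:rec}, this is (ii).

\subsection*{Rank two}
Here, as in \cite{AGKLP}, we do exchange roots. The argument is that of \cite[Lemma~7.1]{GRS11}, written out for the case at hand.

Put $H=\omega U_m\omega^{-1}$ and $\chi(x)=\psi(x_{12}+x_{34})$, so that $\CF_{U_m}(\chi_2;g)=\CF_H(\chi;\omega g)$. The off-diagonal entries of $H$ lie in the rows $1,3,5,6,\dots,m+2$ and in the complementary columns. We have $H=K\times C'$, where $K=H\cap N$, and $C'=\omega C\omega^{-1}$ has its entries in the positions $(3,2)$, $(l,2)$, $(l,4)$ with $5\leq l\leq m+2$. Let $R\subset N$ be the group with entries in the positions $(1,3)$, $(1,l)$, $(3,l)$ for the same $l$. It normalizes $H$ and $K$, and for $\rho\in R$ and $x\in H$ we have
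\[
\chi(\rho x\rho^{-1})=\chi(x)\psi(\langle\rho,x\rangle),\qquad
\langle\rho,x\rangle=\rho_{13}x_{32}+\sum_l(\rho_{1l}x_{l2}+\rho_{3l}x_{l4}).
\]
Thus $R(F)$ permutes the extensions of $\chi|_K$ to $H$ simply transitively, and Lemma~\ref{lem:basic} gives $\CF_K(\chi;g)=\sum_{\rho\in R(F)}\CF_H(\chi;\rho g)$. Integrating over $[R]$, we obtain the absolutely convergent integral
\begin{equation}\label{eq:unfold}
\CF_{KR}(\psi_{1,3};g)=\int_{R(\A)}f(\rho)\,d\rho,\qquad f(\rho)=\CF_H(\chi;\rho g).
\end{equation}

The left-hand side equals $W_{1,3}(g)$. Indeed, $KR$ contains the group $K'$ formed by the first and third rows of $N$. Lemma~\ref{lem:row} gives $\CF_{V_1}(\psi_1;\cdot)=\CF_{V_2}(\psi_1;\cdot)$. Integrating this over the third row against $\psi_3^{-1}$ gives $\CF_{K'}(\psi_{1,3};\cdot)=\Phi_{1,3}=W_{1,3}$, and Lemma~\ref{lem:basic}(b) lets us pass from $K'$ to $KR$.

Replacing $g$ by $cg$ with $c\in C'(\A)$ multiplies $f(\rho)$ by $\psi(\langle\rho,c\rangle)$. So \eqref{eq:unfold} says that $c\mapsto W_{1,3}(cg)$ is the Fourier transform of $f$, viewed as a function of the entries of $\rho$.

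We check that $f$ is a Schwartz--Bruhat function. At the finite places, $\varphi$ is right invariant under open subgroups of $g^{-1}C'g$ and $g^{-1}Rg$, so $f$ is compactly supported and locally constant there. At infinity, differentiating $\varphi$ along these two groups multiplies $f$ by linear functions and applies invariant vector fields to it. These operations generate all differential operators with polynomial coefficients, and the results are integrable by \eqref{eq:unfold} applied to derivatives of $\varphi$.

Fourier inversion now gives $\CF_H(\chi;g)=f(1)=\int_{C'(\A)}W_{1,3}(cg)\,dc$, where $[C']$ has volume one. Replacing $g$ by $\omega g$ proves (iii). \qed

\appendix
\section{Absolute convergence}\label{app}

Each sum over a single $\Gamma_i(\psi_S)$ in \eqref{eq:rec} is part of a Fourier series and converges absolutely. Here we treat the full series in Theorem~\ref{thm:A}(ii). For $j\leq n-2$ and $0\neq Y\in F^{n-j}$, let $Y_k$ be the first non-zero coordinate of $Y$. Let $\gamma_Y^{-1}$ have first column $Y$, followed by the columns $e_l$ with $l\neq k$, the last of them multiplied by $\pm Y_k^{-1}$ so that the determinant is $1$. Take $\Gamma_j=\{\gamma_Y\}$.

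\begin{prop}
With these representatives, the series in Theorem~\ref{thm:A}(ii) converges absolutely.
\end{prop}

\begin{proof}
Let $\|x\|=\prod_v\max_{p,q}\{|x_{pq}|_v,|(x^{-1})_{pq}|_v\}$ be the usual height. The form $\varphi$ is right invariant under an open compact subgroup $K_f$ of the finite adelic points. It also has uniform moderate growth \cite[\S I.2]{MW95}: there is an $A\geq0$ such that $|D\varphi(x)|\ll_D\|x\|^A$ for every $D$ in the archimedean enveloping algebra. Below, $b_1,b_2,b_3$ depend only on $n$ and $F$.

The terms with $j=n-1$ form part of a Fourier series, so fix $j\leq n-2$ and put
\[
\Sigma(x)=|W_j(x)|+\sum_{i\geq j+2}\ \sum_{\gamma\in\Gamma_i(\psi_j)}|W_{j,i}(\gamma x)|.
\]
We must show that $\sum_Y\Sigma(\gamma_Yg)$ is finite.

We first bound $\Sigma$ polynomially. For fixed $i$, the numbers $W_{j,i}(\gamma x)=\Phi_{j,i}(\gamma x)$ are Fourier coefficients, at distinct frequencies, of the function $z\mapsto\CF_{V_{i-1}}(\psi_j;zx)$ on the $i$-th row of $N$. Let $\mathcal O$ be the ring of integers of $F$. Clearing the denominators of $x^{\pm1}$ gives a positive integer $M\ll\|x\|^{b_1}$ such that $x^{-1}zx\in K_f$ whenever $z$ has its row entries in $M\widehat{\mathcal O}$. So the function descends to the torus $(F_\infty/M\mathcal O)^{n-i}$. Its derivatives of order $d$ are $\ll\|x\|^{A+b_1d}$. Taking $d$ larger than the dimension of the torus, we can sum the absolute values of its Fourier coefficients, and we get
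\begin{equation}\label{eq:poly}
\Sigma(x)\ll\|x\|^{A+b_2}.
\end{equation}

Now fix $g$, and let $w(g)$ be one of the terms $W_j(\gamma_Yg)$ or $W_{j,i}(\gamma\gamma_Yg)$. For $z$ in the $j$-th row of $N$ we have
\[
w(zg)=\psi(z_{(j)}Y)\,w(g).
\]
Invariance under $K_f$ therefore forces $\Sigma(\gamma_Yg)=0$ unless $Y$ lies in a fixed lattice of $F_\infty^{n-j}$. On this lattice $\|\gamma_Y\|\ll(1+|Y|)^{b_3}$, because the entries of $\gamma_Y^{\pm1}$ are monomials of bounded degree in the $Y_l$ and $Y_k^{-1}$, and $Y_k^{-1}$ has the same height as $Y_k$.

Let $\Delta$ be the Laplacian of the archimedean $j$-th row, conjugated by $g^{-1}$ and acting on the right. Replacing $\varphi$ by $(1-\Delta)^d\varphi\in\pi$ multiplies every $w(g)$ by $(1+|Y|^2)^d$, for a suitable Euclidean norm, and does not change $A$. Applying \eqref{eq:poly} to this form gives
\[
\Sigma(\gamma_Yg)\ll_d(1+|Y|)^{b_3(A+b_2)-2d},
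\]
which is summable over the lattice for large $d$.
\end{proof}

\end{document}
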